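\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{{\rm E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\dv}{{\rm div}\,}

\begin{document}
\title{The price of a proper prior for a normal mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much is lost by using only proper priors to estimate a normal mean vector or matrix $\theta$ under the quadratic loss.
For every estimator and every $c>4$, we show that some proper Bayes estimator is at least as good on any given ball and has excess risk at most $c/\|\theta\|^2$ outside it.
This fails for $c=4$ in every dimension.
Consequently, in dimension $d\ge3$, a proper prior can always retain a fraction $\tau$ of the risk reduction of a given estimator if and only if $\tau<1-4/(d-2)^2$.
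Also, an asymptotic improvement of more than $4/\|\theta\|^2$ over an inadmissible estimator with polynomially bounded risk implies exact domination by a proper Bayes estimator.
We then classify all scale-invariant priors, including the singular value shrinkage prior, and show that when proper improvements exist, the best ones necessarily add scalar shrinkage.
The same threshold is obtained for predictive densities.
\end{abstract}

\section{Introduction}
Let $Y\sim{\rm N}_d(\theta,I_d)$, and let an estimator $\delta$ of $\theta$ be evaluated by the risk
\[
R(\theta,\delta)=\E_\theta\|\delta(Y)-\theta\|^2 .
\]
With $d=np$, this covers an $n\times p$ mean matrix $M$ under the Frobenius loss.
For a prior measure $\pi$, we write $m_\pi$ for the marginal density of $Y$ and $\delta_\pi(y)=y+\nabla\log m_\pi(y)$ for the generalized Bayes estimator.

The generalized Bayes estimators form a complete class \citep{Sacks,Brown71}, but the proper Bayes estimators do not.
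\cite{Brown71} related the admissibility of $\delta_\pi$ to the recurrence of a diffusion; see \cite{Roshka} for recent progress.
Less is known about what proper priors can achieve.
\cite{Straw71} found proper Bayes estimators that dominate $Y$ for $d\ge5$, and there are none for $d\le4$ \citep{Brown71,Straw72}.
\cite{FSW} enlarged Strawderman's class of priors, \cite{TK} treated mean matrices, and \cite{BSG} recently settled the existence of proper Bayes minimax estimators with several shrinkage targets.
In these works the prior belongs to a particular family, and the procedure to be improved is the best invariant one.

The matrix problem shows why other benchmarks matter.
For $n\ge p+2$, the estimator $\hat M_{\rm EM}=Y(I_p-(n-p-1)(Y^\top Y)^{-1})$ of \cite{EM72} is minimax.
So is the generalized Bayes estimator for the singular value shrinkage prior
\[
\pi_{\rm SVS}(M)=\det(M^\top M)^{-(n-p-1)/2}
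\]
of \cite{MK}.
Both are inadmissible when $p\ge2$.
\cite{EM76} improved the former by additional scalar shrinkage.
\cite{MKS} proved the inadmissibility of the latter and showed that double shrinkage priors such as $\pi_{\rm SVS}(M)\|M\|_{\rm F}^{-\gamma}$ improve on it asymptotically.
\cite{BZ} met the same situation for the block-wise Stein prior.
This raises a general question: when does an asymptotic improvement lead to exact domination by a proper, and hence admissible, Bayes estimator?

In this paper, we show that the answer is governed by a constant that depends neither on the estimator nor on the dimension.
For \emph{every} estimator $\delta$, every $L>0$ and every $c>4$, there is a proper prior $\mu$ with
\begin{equation}\label{price}
R(\theta,\delta_\mu)\le R(\theta,\delta)+\frac{c}{\|\theta\|^2}1\{\|\theta\|>L\}\quad\text{for all }\theta ,
\end{equation}
and this is false for $c=4$.
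The last term can be removed if the risk of $\delta$ is polynomially bounded and can be lowered by $c/\|\theta\|^2$ near infinity for some $c>4$.
For $\delta(Y)=Y$, the James--Stein estimator gives $c$ up to $(d-2)^2$, so Strawderman's condition $d\ge5$ is the inequality $(d-2)^2>4$.
For a scale-invariant prior that gives mass proportional to $r^D$ to the ball of radius $r$, we obtain a complete answer without any smoothness or symmetry assumption: $\delta_\pi$ is admissible if and only if $D\le2$, and it is dominated by a proper Bayes estimator if and only if $D>4$.

Our priors are not in closed form.
They are limits of least favorable priors for restricted Bayes problems in the sense of \cite{HL}; see also \cite{Berger} and \cite{Bickel}.
The main step is a moment bound that prevents these priors from escaping to infinity.
It is modeled on the method of \cite{Agmon} for Schr\"odinger operators, whose zero-energy versions also single out dimension four \citep{BBV,HJL}.
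No differential equation is available here, since least favorable priors may be singular and $\delta$ is only measurable.
We work with shifts of the risk function instead.

Section~\ref{sec_upper} constructs the proper priors.
Section~\ref{sec_lower} proves a matching impossibility result and classifies the scale-invariant priors.
The two are combined in Section~\ref{sec_price} to give \eqref{price} and its sharpness.
Section~\ref{sec_matrix} returns to mean matrices, and Section~\ref{sec_pred} deals with prediction.
Two technical estimates are proved in the Appendix.

\section{Improvement by proper priors}\label{sec_upper}
Here, we give a general condition under which a risk bound is attained by a proper Bayes estimator.
Throughout, $r=\|\theta\|$, $Z=Y-\theta$, $R(\mu,\delta)=\int R(\theta,\delta)\mu(\dd\theta)$, and $C$ is a constant that may change from line to line.
We say that $\delta$ has \emph{polynomial risk} if $R(\theta,\delta)\le C(1+r)^C$.

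We use two standard facts.
First, as in any exponential family, the set on which $R(\cdot,\delta)$ is finite is convex, and $R(\cdot,\delta)$ is continuous on its interior.
Second, for a finite measure $\mu$,
\begin{equation}\label{excess}
R(\mu,\delta)-R(\mu,\delta_\mu)=\int\|\delta(y)-\delta_\mu(y)\|^2m_\mu(y)\dd y .
\end{equation}
Thus, $\delta_\mu$ is admissible, and $R(\cdot,\delta_\mu)\le R(\cdot,\delta)$ means that $\delta_\mu$ dominates $\delta$ unless the two agree almost everywhere.

The first lemma is a form of the restricted Bayes theorem of \cite{HL}.

\begin{lemma}\label{lem_HL}
Let $w$ be a compactly supported probability measure and $\rho$ a continuous function on a closed ball $B$.
Consider the estimators with everywhere finite risk, and suppose that one of them has risk strictly less than $\rho$ on $B$.
Let $v$ be the infimum of $R(w,\delta)$ subject to $R(\cdot,\delta)\le\rho$ on $B$.
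Then, there is a finite measure $\lambda$ on $B$ such that
\begin{equation}\label{dual}
v=\inf_\delta\Big\{R(w,\delta)+\int(R(\theta,\delta)-\rho(\theta))\lambda(\dd\theta)\Big\}.
\end{equation}
Moreover, $R(w,\delta_{w+\lambda})=v$, and $R(\cdot,\delta_{w+\lambda})\le\rho$ on $B$ with equality $\lambda$-almost everywhere.
\end{lemma}
\begin{proof}
The problem is convex, the constraint takes values in $C(B)$, and Slater's condition holds.
Hence, the Lagrange multiplier theorem \citep[Section 8.3]{Luen} and the Riesz representation theorem give \eqref{dual}.
Put $\mu=w+\lambda$, so that $R(\mu,\delta_\mu)=v+\int\rho\,\dd\lambda$.
If $\delta_i$ satisfy the constraint and $R(w,\delta_i)\to v$, then $R(\mu,\delta_i)\to R(\mu,\delta_\mu)$.
By \eqref{excess}, a subsequence converges to $\delta_\mu$ almost everywhere.
Fatou's lemma shows that $\delta_\mu$ satisfies the constraint and $R(w,\delta_\mu)=v$.
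It follows that $\int(R(\cdot,\delta_\mu)-\rho)\dd\lambda=0$.
\end{proof}

The next lemma is the key estimate.
Roughly, it says that where $r^{k-2}\mu(\dd\theta)$ has most of its mass, no estimator can beat $\delta_\mu$ by more than $k^2/r^2$.
For $k>2$, $\alpha\in\mathbb R$ and a function $G$, let
\begin{equation}\label{T}
\xi=k\theta/r^2,\qquad T_\alpha G(\theta)=\alpha G(\theta+\xi)+(1-\alpha)\{2G(\theta)-G(\theta-\xi)\}.
\end{equation}

\begin{lemma}\label{lem_key}
Let $k>2$, $\alpha\in\mathbb R$, $\eta>0$, and let $\delta$ have polynomial risk.
For every sufficiently large $r_1$, there is a constant $C$ such that
\begin{equation}\label{key}
\int_{r>r_1}r^k\,T_\alpha G(\theta)\,\mu(\dd\theta)\ge-(k^2+\eta)\int r^{k-2}\mu(\dd\theta)-C
\end{equation}
for all compactly supported probability measures $\mu$, where $G=R(\cdot,\delta)-R(\cdot,\delta_\mu)$.
\end{lemma}
\begin{proof}
No constant below depends on $\mu$.
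Take $r_1\ge k$, so that $\|\xi\|\le1$ for $r>r_1$.
Let $\theta\sim\mu$ and put $g=\delta(Y)-\delta_\mu(Y)$ and $V=\delta_\mu(Y)-\theta$.
Since $V=Z-\E[Z\mid Y]$, we have $\E[V\mid Y]=0$, and each moment of $\|V\|$ is bounded by a constant.

Let $e_\zeta(z)=\exp(\zeta^\top z-\|\zeta\|^2/2)$.
A change of measure gives
\[
G(\theta+\zeta)=\E_\theta\big[e_\zeta(Z)(\|g\|^2+2g^\top V)-2g^\top\nabla e_\zeta(Z)\big].
\]
Define
\[
K(z)=1\{r>r_1\}\,r^k\{\alpha e_\xi(z)+(1-\alpha)(2-e_{-\xi}(z))\},\qquad \Psi=1+\|Y\|^k ,
\]
and write $K$ and $\nabla K$ for the values at $Z$.
Because $\E[\Psi g^\top V]=0$, the left side of \eqref{key} equals $\E[I]$, where
\[
I=K\|g\|^2+2g^\top\{(K-\Psi)V-\nabla K\}.
\]

First, consider the event $A=\{r>r_1,\ \|Z\|\le r^{1/8}\}$.
On $A$, Taylor expansion shows that both $K$ and $\Psi$ equal $r^k\{1+\xi^\top Z+O(r^{-7/4})\}$, and that $\nabla K=r^k\{\xi+O(r^{-7/4})\}$.
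In particular, $K\ge r^k(1-Cr^{-7/8})\ge r^k/2$ if $r_1$ is large.
Completing the square in $g$ and using $\|\xi\|=k/r$, we obtain
\[
I\ge-\frac{\|(K-\Psi)V-\nabla K\|^2}{K}\ge-r^{k-2}\{k^2+Cr^{-3/4}(1+\|V\|^2)\}.
\]
Either $Cr^{-3/4}(1+\|V\|^2)\le\eta$, or $r$ is bounded by a polynomial in $\|V\|$.
Therefore, $\E[I1_A]\ge-(k^2+\eta)\E[r^{k-2}]-C$.

Next, on the complement of $A$ we have $r^{1/8}\le r_1^{1/8}+\|Z\|$.
Thus, $|K|+\|\nabla K\|+\Psi\le Ce^{2\|Z\|}$ and
\[
|I|\le C\exp(3\|Z\|-r^{1/8})\,(1+\|V\|^2+\|\delta(Y)-\theta\|^2).
\]
The first two terms have bounded expectation by the Cauchy--Schwarz inequality.
For the third, use $e^{3\|Z\|}\le\sum_{a\in\{-3,3\}^d}e^{a^\top Z}$ and
\[
\E_\theta\big[e^{a^\top Z}\|\delta(Y)-\theta\|^2\big]=e^{\|a\|^2/2}\,\E_{\theta+a}\|\delta(Y)-\theta\|^2\le C(1+r)^C .
\]
Since $(1+r)^C\exp(-r^{1/8})$ is bounded, we obtain \eqref{key}.
\end{proof}

We measure the asymptotic room for improvement of an estimator $\delta_0$ with finite risk by
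\[
\kappa(\delta_0)=\sup_{\delta_1}\ \liminf_{\|\theta\|\to\infty}\ \|\theta\|^2\{R(\theta,\delta_0)-R(\theta,\delta_1)\}\in[0,\infty].
\]
The competitor $\delta_1$ is arbitrary.
It need not be Bayes, and it may be worse than $\delta_0$ on a bounded set.

\begin{theorem}\label{th_main}
Let $\delta_0$ have polynomial risk, and let $h\ge0$ be continuous with $r^2h(\theta)\to b\in[0,\infty)$ as $r\to\infty$.
If $\kappa(\delta_0)+b>4$, then there is a proper prior $\mu$ such that
\[
R(\theta,\delta_\mu)\le R(\theta,\delta_0)+h(\theta)\quad\text{for all }\theta
\]
and $\int r^s\mu(\dd\theta)<\infty$ for all $0\le s<\sqrt{\kappa(\delta_0)+b}-2$.
In particular, if $\kappa(\delta_0)>4$, then $\delta_0$ is either proper Bayes or dominated by a proper Bayes estimator.
\end{theorem}
\begin{proof}
Fix a compactly supported probability measure $w$.
For $j=1,2,\dots$, apply Lemma~\ref{lem_HL} on $B_j=\{r\le j\}$ with $\rho=R(\cdot,\delta_0)+h+1/j$.
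Denote the resulting value and measure by $v_j$ and $\lambda_j$, and put
\[
\mu_j=\frac{w+\lambda_j}{1+\lambda_j(\mathbb R^d)} .
\]

Let $2<k<\sqrt{\kappa(\delta_0)+b}$.
We show that $M_j=\int r^{k-2}\dd\mu_j$ is bounded.
Choose a number $\kappa_1>k^2-b$ and an estimator $\delta_1$ with $\liminf r^2\{R(\theta,\delta_0)-R(\theta,\delta_1)\}>\kappa_1$.
The risk of $\delta_1$ is finite outside a ball, so it is finite and continuous everywhere, and $\delta_1$ has polynomial risk.
Take $\eta>0$ with
\begin{equation}\label{eta}
(1+\eta)(k^2+\eta)<\kappa_1+b-\eta .
\end{equation}

Let $G_i=R(\cdot,\delta_i)-R(\cdot,\delta_{\mu_j})$ for $i=0,1$.
By Lemma~\ref{lem_HL}, $G_0\ge-h-1/j$ on $B_j$, with equality $\lambda_j$-almost everywhere.
If $\theta\in B_j$ and $r\ge k$, then $\theta-\xi\in B_j$.
Hence, for $\lambda_j$-almost every such $\theta$,
\[
2G_0(\theta)-G_0(\theta-\xi)\le h(\theta-\xi)-2h(\theta).
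\]
Consequently, if $r_1$ is large, independently of $j$, then for $\mu_j$-almost every $\theta$ with $r>r_1$,
\begin{align*}
T_1G_1(\theta)+\eta\,T_{-1/\eta}G_0(\theta)
&=R(\theta+\xi,\delta_1)-R(\theta+\xi,\delta_0)+(1+\eta)\{2G_0(\theta)-G_0(\theta-\xi)\}\\
&\le-(\kappa_1+b-\eta)r^{-2}.
\end{align*}
Multiply by $r^k$, integrate over $r>r_1$, and apply Lemma~\ref{lem_key} to each term on the left.
This yields
\[
(\kappa_1+b-\eta)(M_j-r_1^{k-2})\le(1+\eta)(k^2+\eta)M_j+C .
\]
Each $M_j$ is finite, so \eqref{eta} gives $\sup_jM_j<\infty$.

Thus, $(\mu_j)$ is tight, and a subsequence converges weakly to a probability measure $\mu$.
Since $\mu_j$ does not depend on $k$, the limit has all the stated moments.
For each $y$, the likelihood and its product with $\theta$ are bounded and continuous in $\theta$.
Therefore, $\delta_{\mu_j}(y)\to\delta_\mu(y)$ along the subsequence, and Fatou's lemma gives the risk bound.
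\end{proof}

The same construction identifies the best improvement of $\delta_0$ for a statistician who holds a prior $w$ but must never do worse than $\delta_0$.

\begin{theorem}\label{th_best}
Let $\delta_0$ be inadmissible with polynomial risk and $\kappa(\delta_0)>4$, and let $w$ be a compactly supported probability measure.
Then, $R(w,\delta)$ has an almost everywhere unique minimizer $\delta^w$ subject to $R(\cdot,\delta)\le R(\cdot,\delta_0)$.
It is Bayes with respect to a proper prior whose moments of order less than $\sqrt{\kappa(\delta_0)}-2$ are finite.
Moreover, there is $\Lambda<\infty$ such that, for every estimator $\delta$,
\begin{equation}\label{penalty}
R(w,\delta^w)\le R(w,\delta)+\Lambda\sup_\theta\{R(\theta,\delta)-R(\theta,\delta_0)\}_+ .
\end{equation}
\end{theorem}
\begin{proof}
Use the preceding proof with this $w$ and $h=0$.
Let $\delta'$ be the average of $\delta_0$ and an estimator that dominates it.
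By strict convexity, the continuous function $f=R(\cdot,\delta_0)-R(\cdot,\delta')$ is positive everywhere.
From \eqref{dual} and $v_j\ge0$, we have $\int f\dd\lambda_j\le R(w,\delta')$.
Thus, $\lambda_j(B)$ is bounded for each ball $B$.
By tightness, we can choose $B$ with $\mu_j(B)\ge1/2$ for all $j$.
Then, $\lambda_j(\mathbb R^d)\le1+2\lambda_j(B)\le\Lambda$ for some $\Lambda$.
By \eqref{dual}, $v_j$ is at most the right side of \eqref{penalty}, and $R(w,\delta_\mu)\le\limsup v_j$ by Fatou's lemma.
Hence, $\delta^w=\delta_\mu$ satisfies \eqref{penalty} and is a minimizer.
Uniqueness follows from strict convexity.
\end{proof}

For $d\ge3$, the James--Stein estimator $\delta_{\rm JS}(y)=(1-(d-2)/\|y\|^2)y$ has risk $d-(d-2)^2\E_\theta\|Y\|^{-2}$.
So $\kappa\ge(d-2)^2$ for the estimator $Y$, and we obtain the following exact adaptation result.

\begin{corollary}
Let $d\ge5$ and let $w$ be a compactly supported probability measure.
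There are $\varepsilon_0<1$ and a single proper Bayes minimax estimator that minimizes $\sup_\nu R((1-\varepsilon)w+\varepsilon\nu,\delta)$ for every $\varepsilon\in[\varepsilon_0,1]$, where $\nu$ ranges over all probability measures.
\end{corollary}
\begin{proof}
The supremum equals $(1-\varepsilon)R(w,\delta)+\varepsilon\sup_\theta R(\theta,\delta)$, and $\sup_\theta R(\theta,\delta)\ge d$.
Apply \eqref{penalty} with $\delta_0(Y)=Y$ and take $\varepsilon_0=\Lambda/(1+\Lambda)$.
\end{proof}

When $w$ is the point mass at zero, these are the block-sparse classes of \cite{DJM}.

\section{Limits of improvement on scale-invariant priors}\label{sec_lower}
Here, we show that Theorem~\ref{th_main} is sharp.
A nonzero locally finite measure $\pi$ is \emph{scale-invariant of degree} $D>0$ if $\pi(aA)=a^D\pi(A)$ for all $a>0$ and all Borel sets $A$.
Equivalently, in polar coordinates $\pi$ is the product of $r^{D-1}\dd r$ and a finite measure on the unit sphere.
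It may be singular, and $\delta_\pi$ may have unbounded risk.

For $t\ge0$, let $\langle\cdot\rangle_t$ be the posterior expectation given $Y=y$ under the prior $e^{-tr^2/2}\pi(\dd\theta)$.
Integration by parts in $r$ gives, for every polynomial $F$,
\begin{equation}\label{ibp}
\big\langle\theta^\top\nabla F+\{D+y^\top\theta-(1+t)r^2\}F\big\rangle_t=0 .
\end{equation}

\begin{lemma}\label{lem_plus}
Let $\pi$ be scale-invariant of degree $D$.
Then, $\|\delta_\pi(y)\|^2\le\|y\|^2+2D$, so that $\delta_\pi$ has polynomial risk.
If $D>2$, then
\begin{equation}\label{plus}
\delta^+(y)=\Big(1-\frac{D-2}{\|y\|^2+2D}\Big)\delta_\pi(y)
\quad\text{satisfies}\quad
R(\theta,\delta^+)\le R(\theta,\delta_\pi)-\frac{(D-2)^2}{r^2+d+2D}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{ibp} with $F=1$, we have $\langle r^2\rangle_0=D+y^\top\delta_\pi$.
Since $\dv\delta_\pi$ is the trace of the posterior covariance,
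\[
0\le\dv\delta_\pi=D+y^\top\delta_\pi-\|\delta_\pi\|^2 .
\]
Together with $2y^\top\delta_\pi\le\|y\|^2+\|\delta_\pi\|^2$, this shows that $\|\delta_\pi\|^2$ and $y^\top\delta_\pi$ are at most $S=\|y\|^2+2D$.
With $\gamma=D-2$, Stein's identity gives
\[
R(\theta,\delta^+)-R(\theta,\delta_\pi)=\E_\theta\Big[-\frac{2\gamma D}{S}+\frac{\gamma^2\|\delta_\pi\|^2+4\gamma Y^\top\delta_\pi}{S^2}\Big]\le-\gamma^2\E_\theta[S^{-1}].
\]
Jensen's inequality completes the proof.
\end{proof}

For the converse, we average risks over the probability measures
\[
\nu_t(\dd\theta)=c_\pi t^{D/2}e^{-tr^2/2}\pi(\dd\theta),\qquad t=e^{-u},\quad u\ge u_0=\log16 .
\]
Let $\E_t$ denote expectation under $\theta\sim\nu_t$ and $Y=\theta+Z$.
Note that $\nu_t$ is the image of $\nu_1$ under $\theta\mapsto e^{u/2}\theta$, and $\E_t[r^2]=D/t$.
For $f(\theta)$ of polynomial growth, differentiation under the integral gives
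\begin{equation}\label{diff}
\E_t[r^2f]=(D-2)\frac{\E_t[f]}{t}+2\frac{\dd}{\dd u}\frac{\E_t[f]}{t}.
\end{equation}

\begin{lemma}\label{lem_AJ}
Let $\delta$ have polynomial risk and put $g=\delta(Y)-\delta_\pi(Y)$, $A(u)=\E_t\|g\|^2/t$ and $J(u)=-\E_t[\theta^\top g]$.
Then, $J^2\le DA$, $\E_t[r^2\|g\|^2]=(D-2)A+2A'$, and
\begin{equation}\label{AJ}
A\le2J+\frac{R(\nu_t,\delta)-R(\nu_t,\delta_\pi)}{t}+C\sqrt{tA}.
\end{equation}
\end{lemma}
\begin{proof}
The first two claims follow from the Cauchy--Schwarz inequality and \eqref{diff}.
Let $\Delta_t=\delta_\pi(Y)-(1+t)\E_t[\theta\mid Y]$.
Conditioning on $Y$,
\[
R(\nu_t,\delta)-R(\nu_t,\delta_\pi)=\E_t[\|g\|^2+2g^\top(\delta_\pi(Y)-\theta)]=tA-2tJ+2\E_t[g^\top\Delta_t].
\]
Lemma~\ref{lem_damp} shows that $\E_t\|\Delta_t\|^2\le Ct^2$, which gives \eqref{AJ}.
\end{proof}

\begin{theorem}\label{th_lower}
Let $\pi$ be scale-invariant of degree $D\ge2$, let $b\ge0$, and suppose that $\beta=\sqrt{(D-2)^2+b}>0$.
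If a proper prior $\mu$ has a finite moment of order $s\ge0$ and
\[
R(\theta,\delta_\mu)\le R(\theta,\delta_\pi)+br^{-2}+O(r^{-3})\quad\text{as }r\to\infty ,
\]
then $s<\beta-2$.
In particular, no proper prior satisfies this risk bound if $(D-2)^2+b\le4$.
\end{theorem}
\begin{proof}
By Jensen's inequality, $\exp(\|\delta_\mu(y)-y\|^2/2)\le C/m_\mu(y)\le C\exp((\|y\|+C)^2/2)$.
Thus, $\delta_\mu$ grows at most linearly and has continuous polynomial risk.
We can therefore choose a bounded $h\ge0$ with $r^2h\le b+C/r$ such that $R(\cdot,\delta_\mu)\le R(\cdot,\delta_\pi)+h$ everywhere.
We use Lemma~\ref{lem_AJ} with $\delta=\delta_\mu$.

First, we bound the additional shrinkage $J$.
Since $h\le C/(1+r^2)$, the ratio $\E_t[h]/t$ is $O(1)$ for $D>2$ and $O(u)$ for $D=2$.
By \eqref{AJ} and $J^2\le DA$, the same bounds hold for $A$ and $J^2$.
Put $a=A-\E_t[h]/t$.
Then,
\[
a\le2J+Ce^{-u/3},\qquad \E_t[r^2h]\le b+Ce^{-u/2}.
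\]
Let $\gamma=D-2+\beta$, so that $\gamma^2+b=2\beta\gamma$, and define
\[
\Phi(u)=\E_t\Big[r^2\Big\|g+\gamma\frac{\theta}{r^2}\Big\|^2\Big],\qquad X(U)=\int_{u_0}^U(J(u)-\gamma)\dd u .
\]
From Lemma~\ref{lem_AJ} and \eqref{diff} with $f=h$,
\[
\Phi=(D-2)a+2a'+\E_t[r^2h]-2\gamma J+\gamma^2\le2a'-2\beta(J-\gamma)+Ce^{-u/3}.
\]
Integrating and using $a\le2J+C$ once more, we obtain a constant $C_1$ such that
\begin{equation}\label{PhiX}
\int_{u_0}^U\Phi(u)\dd u+2\beta X(U)\le4X'(U)+C_1 .
\end{equation}
If $2\beta X$ exceeded $C_1$ at some point, then \eqref{PhiX} would force $X$ to grow exponentially, contrary to $J=O(\sqrt u)$.
Hence, $X$ is bounded above.

Next, we translate this into information on the tails of $\mu$.
Let $\ell=\log(m_\mu/m_\pi)$, so that $g=\nabla\ell(Y)$.
Writing $\theta=e^{u/2}\theta_1$ with $\theta_1\sim\nu_1$, we get $(\dd/\dd u)\E_t[\ell(Y)]=-J/2$.
Also, $m_{\nu_t}\le c_\pi e^{-Du/2}m_\pi$.
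Since $\gamma-D=\beta-2$,
\begin{equation}\label{KLup}
\E_t\Big[\log\frac{m_{\nu_t}(Y)}{m_\mu(Y)}\Big]\le\frac{(\beta-2)u+X(u)}{2}+C .
\end{equation}
On the other hand, $m^*(y)=(1+\|y\|)^sm_\mu(y)$ is integrable, and
\[
\E_t\log(1+\|Y\|)\ge\E_t\log(1+r)-\E\log(1+\|Z\|)\ge u/2-C .
\]
Thus,
\begin{equation}\label{KLlow}
\E_t\Big[\log\frac{m_{\nu_t}(Y)}{m_\mu(Y)}\Big]\ge\frac{su}{2}-C+\E_t\Big[\log\frac{m_{\nu_t}(Y)}{m^*(Y)}\Big].
\end{equation}
For a ball $B$, let $P_t=\int_{B^c}m_{\nu_t}$.
By the log-sum inequality, the last term of \eqref{KLlow} is at least $P_t\log(P_t/\int_{B^c}m^*)-\int m^*$.
As $u\to\infty$ we have $P_t\to1$, and $B$ is arbitrary, so this term tends to infinity.
Comparison of \eqref{KLup} and \eqref{KLlow} gives $s<\beta-2$.
\end{proof}

We can now classify the scale-invariant priors.
Under regularity conditions, part (i) below follows from \cite{Brown71} or \cite{BH}.

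\begin{theorem}\label{th_class}
Let $\pi$ be scale-invariant of degree $D$.
\begin{enumerate}
\item[(i)] $\delta_\pi$ is admissible if and only if $D\le2$.
\item[(ii)] $\delta_\pi$ is dominated by a proper Bayes estimator if and only if $D>4$.
The prior can be chosen with a finite moment of order $s\ge0$ if and only if $s<D-4$.
\item[(iii)] If $D>4$, then for every compactly supported $w$, the best improvement $\delta^w$ of $\delta_\pi$ in Theorem~\ref{th_best} satisfies
\[
\lim_{U\to\infty}\frac1U\int_{u_0}^U\E_{e^{-u}}\Big[\|\theta\|^2\,\Big\|\delta^w(Y)-\delta_\pi(Y)+2(D-2)\frac{\theta}{\|\theta\|^2}\Big\|^2\Big]\dd u=0 .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Inadmissibility for $D>2$ is Lemma~\ref{lem_plus}.
Let $D\le2$ and suppose that $\delta$ dominates $\delta_\pi$, so that $A>0$.
By Lemma~\ref{lem_AJ}, $A\le2J+C\sqrt{tA}$ and $J^2\le DA$.
Hence, $A$ is bounded.
Also, $J^2\le\E_t[r^2\|g\|^2]\le2A'$.
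Thus, $A$ is nondecreasing, and $J\ge A(u_0)/3$ for large $u$.
Then, $A'\ge A(u_0)^2/18$ for large $u$, which contradicts boundedness.

(ii) For $D>2$, Lemma~\ref{lem_plus} gives $\kappa(\delta_\pi)\ge(D-2)^2$.
Sufficiency follows from Theorem~\ref{th_main} with $h=0$.
Necessity follows from (i) and Theorem~\ref{th_lower} with $b=0$.

(iii) Use the proof of Theorem~\ref{th_lower} with $\delta_\mu=\delta^w$ and $b=0$, so that $\beta=D-2$ and $\gamma=2(D-2)$.
Every $s\in[0,D-4)$ is allowed by Theorem~\ref{th_best}.
From \eqref{KLup} and \eqref{KLlow}, $-X(U)\le(D-4-s)U+C$.
Since $X'$ is bounded, \eqref{PhiX} yields $\limsup U^{-1}\int_{u_0}^U\Phi\le2\beta(D-4-s)$.
Let $s\uparrow D-4$.
\end{proof}

Part (iii) says that double shrinkage is forced.
Whatever $w$ is, and however asymmetric $\pi$ is, the best improvement behaves at infinity, in an averaged sense, like $\delta_\pi$ with additional scalar shrinkage of constant $2(D-2)$.

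\section{The price of a proper prior}\label{sec_price}
Here, we combine the two preceding sections into a quantitative complete class theorem.
It requires no assumption on the estimator.

\begin{theorem}\label{th_price}
Let $d\ge1$, $L>0$ and $c\ge0$.
Every estimator $\delta$ admits a proper prior $\mu$ satisfying \eqref{price} if and only if $c>4$.
\end{theorem}
\begin{proof}
Let $4<b<c$.
Enlarging $L$ only strengthens \eqref{price}, so we may assume that $4r^4\Pr(\|Z\|>r/2)\le c-b$ for $r>L$.
Let $\delta_0(y)$ be the projection of $\delta(y)$ onto the ball of radius $L+2\|y\|$ around the origin.
It has polynomial risk.
The projection does not increase the loss when $r\le L+2\|Y\|$.
Otherwise, we have $r>L$ and $\|Z\|>r/2$, and the loss of $\delta_0$ is at most $4r^2$.
Therefore,
\[
R(\theta,\delta_0)\le R(\theta,\delta)+(c-b)r^{-2}1\{r>L\}.
\]
Now apply Theorem~\ref{th_main} with a continuous $h$ such that $0\le h\le br^{-2}1\{r>L\}$ and $r^2h\to b$.

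Conversely, Stein's prior $\pi_{\rm S}(\theta)=\|\theta\|^{2-d}$ is scale-invariant of degree two for every $d\ge1$.
By Theorem~\ref{th_lower} with $b=4$, no proper prior satisfies \eqref{price} for $\delta=\delta_{\pi_{\rm S}}$ and $c\le4$.
\end{proof}

The price can also be expressed as a share of the risk reduction.
Strawderman's theorem and its converse are the case $\tau=0$ of the following result.

\begin{theorem}\label{th_frac}
Let $d\ge3$ and $0\le\tau\le1$.
Every estimator $\delta$ with finite risk admits a proper prior $\mu$ such that
\begin{equation}\label{frac}
d-R(\theta,\delta_\mu)\ge\tau\{d-R(\theta,\delta)\}\quad\text{for all }\theta
\end{equation}
if and only if $\tau<1-4/(d-2)^2$.
\end{theorem}
\begin{proof}
Put $b=(1-\tau)(d-2)^2$ and suppose that $b>4$.
By convexity and $\E_\theta\|Y\|^{-2}\ge1/(r^2+d)$,
\[
R(\theta,\tau\delta+(1-\tau)\delta_{\rm JS})\le\tau R(\theta,\delta)+(1-\tau)d-\frac{b}{r^2+d}.
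\]
Apply Theorem~\ref{th_price} to this combination with $4<c<b$ and $L$ large.

Conversely, $m_{\pi_{\rm S}}(y)$ is proportional to $\|y\|^{2-d}\Pr(\chi^2_{d-2}\le\|y\|^2)$.
Thus, $\|\delta_{\pi_{\rm S}}(y)-\delta_{\rm JS}(y)\|\le Ce^{-\|y\|^2/4}/\|y\|$, and the two risks differ by an exponentially small amount as $r\to\infty$.
Since $\E_\theta\|Y\|^{-2}=r^{-2}+O(r^{-3})$, inequality \eqref{frac} for $\delta=\delta_{\rm JS}$ implies $R(\theta,\delta_\mu)\le R(\theta,\delta_{\pi_{\rm S}})+br^{-2}+O(r^{-3})$.
Theorem~\ref{th_lower} excludes this for $b\le4$.
\end{proof}

\section{Shrinkage estimators of a normal mean matrix}\label{sec_matrix}
Here, we illustrate the general results, mainly for $n\times p$ matrices with $n\ge p+2$ and $p\ge2$.
For instance, let $n=10$ and $p=3$.
By Theorem~\ref{th_frac}, every minimax estimator has a proper Bayes minimax counterpart that keeps at least $99.4\%$ of its risk reduction at every $M$, whether it shrinks towards low rank, zero columns or several targets.

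Often nothing at all is lost.
The following criterion is an analogue for proper Bayes domination of the tail comparisons used to prove inadmissibility \citep{Hwang}.

\begin{proposition}\label{prop_window}
Let $\delta$ have polynomial risk and suppose that
\[
\limsup_{\|y\|\to\infty}y^\top(y-\delta(y))<d-4\qquad\text{or}\qquad\liminf_{\|y\|\to\infty}y^\top(y-\delta(y))>d .
\]
Then, $\delta$ is either proper Bayes or dominated by a proper Bayes estimator.
\end{proposition}
\begin{proof}
There is a number $a\notin[d-4,d]$ such that, with $\gamma=d-2-a$, we have $\gamma\,y^\top(y-\delta(y))\le\gamma a$ outside a ball.
Let $S=1+\|y\|^2$ and $\delta_1(y)=\delta(y)-\gamma y/S$.
By Stein's identity,
\[
R(\theta,\delta_1)-R(\theta,\delta)=\E_\theta\Big[\frac{2\gamma\{Y^\top(Y-\delta(Y))-d\}}{S}+\frac{(\gamma^2+4\gamma)\|Y\|^2}{S^2}\Big].
\]
Outside the ball the integrand is at most $-\gamma^2/S+C/S^2$, and the contribution of the ball is exponentially small as $r\to\infty$.
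Hence, $\kappa(\delta)\ge\gamma^2>4$, and Theorem~\ref{th_main} applies.
\end{proof}

For $\hat M_{\rm EM}$ and its positive part, ${\rm tr}\,Y^\top(Y-\hat M)\le p(n-p-1)\le d-6$.
For soft thresholding of the singular values at a fixed positive level, this quantity tends to infinity.
None of these estimators is real analytic, so none is Bayes.
Each is therefore dominated by a proper Bayes estimator.

The priors studied by \cite{MKS} and \cite{BZ} are scale-invariant whenever they are locally integrable.
Theorem~\ref{th_class} applies to them with the following degrees.
\begin{center}
\begin{tabular}{ll}
\hline
prior & degree $D$\\
\hline
uniform & $np$\\
$\pi_{\rm SVS}(M)$ & $p^2+p$\\
$\pi_{\rm SVS}(M)\|M\|_{\rm F}^{-\gamma}$ & $p^2+p-\gamma$\\
$\pi_{\rm SVS}(M)\prod_i\|M_{\cdot i}\|^{-\gamma_i}$ & $p^2+p-\sum_i\gamma_i$\\
block-wise Stein prior with block sizes $d_1,\dots,d_B$ & $\sum_i\min(d_i,2)$\\
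\hline
\end{tabular}
\end{center}
The column-wise prior with the asymptotically optimal exponents $\gamma_i=p-1$ has $D=2p$.
Thus, its estimator is again inadmissible, and it is dominated by a proper Bayes estimator exactly when $p\ge3$.
For blocks of size at least two, the block-wise Stein prior has a proper improvement exactly when $B\ge3$.
By part (iii), every best improvement of $\pi_{\rm SVS}$ adds scalar shrinkage with constant $2(p^2+p-2)$, twice the constant of \cite{EM76}.
We do not claim that the improving priors have a product form.

\section{Bayesian prediction}\label{sec_pred}
Here, we show that the same threshold governs prediction.
Let $Y\sim{\rm N}_d(\theta,N^{-1}I_d)$ with $N\ge1$ fixed, and let $\widetilde Y\sim{\rm N}_d(\theta,I_d)$ be independent of $Y$ with density $p_\theta$.
A predictive density $q$ has Kullback--Leibler risk
\[
R_{\rm KL}(\theta,q)=\E_\theta\log\frac{p_\theta(\widetilde Y)}{q(\widetilde Y\mid Y)} .
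\]
We write $q_\pi$ for the Bayesian predictive density based on $\pi$.
\cite{Komaki} showed that Stein's prior improves on the uniform prior, and \cite{Liang} found proper priors that do so for $d\ge5$.
Define polynomial risk and $\kappa(q)$ as before, with $R_{\rm KL}$ in place of $R$, and put
\[
\omega=\frac12\int_N^{N+1}\frac{\dd x}{x^2}=\frac{1}{2N(N+1)} .
\]

\begin{theorem}\label{th_pred}
Let $q_0$ have polynomial risk, and let $h\ge0$ be continuous with $r^2h\to b\in[0,\infty)$.
If $\kappa(q_0)+b>4\omega$, then there is a proper prior $\mu$ with $R_{\rm KL}(\cdot,q_\mu)\le R_{\rm KL}(\cdot,q_0)+h$ whose moments of order less than $\sqrt{(\kappa(q_0)+b)/\omega}-2$ are finite.
\end{theorem}
\begin{proof}
The risk is convex in $q$.
It is finite exactly when $\E_\theta|\log q(\widetilde Y\mid Y)|<\infty$, so the facts on finiteness and continuity in Section~\ref{sec_upper} remain true.
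In \eqref{excess}, the squared distance is replaced by the Kullback--Leibler divergence from $q_\mu(\cdot\mid y)$ to $q(\cdot\mid y)$.
By Pinsker's inequality, a minimizing sequence again has a subsequence converging to $q_\mu$ almost everywhere.
Fatou's lemma applies because the risk is the expectation of $\log(p_\theta/q)+q/p_\theta-1\ge0$.
Thus, Lemma~\ref{lem_HL} holds for $R_{\rm KL}$.
Weak convergence of priors implies pointwise convergence of their predictive densities.
The proof of Theorem~\ref{th_main} now applies with Lemma~\ref{lem_keypred} in place of Lemma~\ref{lem_key} and $\omega k^2$ in place of $k^2$.
\end{proof}

For sharpness, we use the identity of \cite{GLX} and \cite{BGX}.
After rescaling, it states that for any prior $\mu$ with finite marginal densities,
\begin{equation}\label{GLX}
R_{\rm KL}(\theta,q_\mu)=\frac12\int_N^{N+1}R(\sqrt x\,\theta,\delta_{\mu^x})\frac{\dd x}{x},
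\end{equation}
where $\mu^x$ is the image of $\mu$ under $\theta\mapsto\sqrt x\,\theta$.
If $\pi$ is scale-invariant, then $\delta_{\pi^x}=\delta_\pi$, and $q_\pi$ has polynomial risk.

\begin{theorem}
\begin{enumerate}
\item[(i)] Let $L>0$ and $c\ge0$.
Every $q$ with polynomial risk admits a proper prior $\mu$ with $R_{\rm KL}(\theta,q_\mu)\le R_{\rm KL}(\theta,q)+c\,\omega r^{-2}1\{r>L\}$ for all $\theta$ if and only if $c>4$.
\item[(ii)] If $\pi$ is scale-invariant of degree $D$, then $q_\pi$ is dominated by a proper Bayes predictive density if and only if $D>4$.
\end{enumerate}
\end{theorem}
\begin{proof}
Sufficiency in (i) is immediate from Theorem~\ref{th_pred}.
For sufficiency in (ii), take $\delta^+$ from \eqref{plus} and a standard Brownian motion $(B_x)$.
Let $q_1(\cdot\mid y)$ be the density of $X_{N+1}-X_N$, where
\[
\dd X_x=x^{-1/2}\delta^+(X_x/\sqrt x)\,\dd x+\dd B_x,\qquad X_N=Ny .
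\]
The drift is smooth with linear growth.
The true law of $(NY,\widetilde Y)$ is that of $(X_N,X_{N+1}-X_N)$ for $X_x=x\theta+B_x$.
By Girsanov's theorem and the data processing inequality,
\[
R_{\rm KL}(\theta,q_1)\le\frac12\int_N^{N+1}R(\sqrt x\,\theta,\delta^+)\frac{\dd x}{x}.
\]
From \eqref{plus} and \eqref{GLX}, $q_1$ dominates $q_\pi$ and $\kappa(q_\pi)\ge\omega(D-2)^2>4\omega$.
Theorem~\ref{th_pred} gives a proper $\mu$ with $R_{\rm KL}(\cdot,q_\mu)\le R_{\rm KL}(\cdot,q_\pi)$.
The two risks are not identical, because $q_\mu$ is admissible.

For necessity, suppose that $\mu$ is proper and $R_{\rm KL}(\cdot,q_\mu)\le R_{\rm KL}(\cdot,q_\pi)+\omega h$.
Here, $D=2$ and $h=4r^{-2}1\{r>L\}$ for (i), while $h=0$ for (ii).
Integrating \eqref{GLX} against $\nu_t$ gives
\[
\int_N^{N+1}\frac{R(\nu_{t/x},\delta_{\mu^x})-R(\nu_{t/x},\delta_\pi)}{t/x}\,\frac{\dd x}{2\omega x^2}\le\frac{\E_t[h]}{t}.
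\]
Evaluate $A$, $J$, $\Phi$ and the expectations in \eqref{KLup} and \eqref{KLlow} at $(\mu^x,t/x)$, and average them over the probability measure $\dd x/(2\omega x^2)$.
Replacing $t$ by $t/x$ shifts $u$ by the bounded amount $\log x$.
The relations in Lemma~\ref{lem_AJ}, the bound $J^2\le\E_t[r^2\|g\|^2]$, and \eqref{KLup}--\eqref{KLlow} pass to the averages by linearity and Jensen's inequality.
The average of the last term of \eqref{KLlow} tends to infinity by Fatou's lemma.
Therefore, the proof of Theorem~\ref{th_lower} applies to the averages.
It gives a contradiction in (i), and in (ii) for $2<D\le4$.
For $D\le2$ in (ii), note that $A>0$ since $m_\pi$ is not integrable.
The proof of Theorem~\ref{th_class}(i) then gives a contradiction.
\end{proof}

\appendix
\section{Gaussian damping of a scale-invariant prior}
Here, we prove the estimate used in Lemma~\ref{lem_AJ}.

\begin{lemma}\label{lem_damp}
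If $\pi$ is scale-invariant and $0<t\le1/16$, then
$\E_t\|\delta_\pi(Y)-(1+t)\E_t[\theta\mid Y]\|^2\le Ct^2$.
\end{lemma}
\begin{proof}
For $0\le\tau\le t$, let $y_\tau=y/(1+\tau)$, and let $\Cov_\tau$ be the covariance under $\langle\cdot\rangle_\tau$.
From \eqref{ibp} with $F=1$ and $F=\theta_i$,
\[
\langle\theta\rangle_\tau=\Cov_\tau(\theta,(1+\tau)r^2-y^\top\theta)=\frac{1+\tau}{2}\Cov_\tau(\theta,r^2+\|\theta-y_\tau\|^2).
\]
Since $\partial_\tau\langle\theta\rangle_\tau=-\Cov_\tau(\theta,r^2)/2$, we get
\[
\partial_\tau\{(1+\tau)\langle\theta\rangle_\tau\}=\frac{1+\tau}{2}\Cov_\tau(\theta-y_\tau,\|\theta-y_\tau\|^2).
\]
Hence, $\|\delta_\pi(y)-(1+t)\langle\theta\rangle_t\|^2\le Ct\int_0^t\langle\|\theta-y_\tau\|^6\rangle_\tau\dd\tau$.
Let $m_\tau$ be the marginal density for the unnormalized prior $e^{-\tau r^2/2}\pi$.
It remains to prove that
\begin{equation}\label{six}
\int m_t(y)\langle\|\theta-y_\tau\|^6\rangle_\tau\dd y\le Ct^{-D/2}.
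\end{equation}

Put $z=y-\theta$.
From $r^2\ge\|y\|^2/2-\|z\|^2$ and $\|\theta-y_\tau\|\le\|z\|+t\|y\|$,
\begin{align*}
m_t(y)&=m_\tau(y)\langle e^{-(t-\tau)r^2/2}\rangle_\tau\le m_\tau(y)e^{-(t-\tau)\|y\|^2/4}\langle e^{\|z\|^2/32}\rangle_\tau,\\
\langle\|\theta-y_\tau\|^6\rangle_\tau&\le C(1+t\|y\|^2)^3\langle e^{\|z\|^2/32}\rangle_\tau .
\end{align*}
By the Cauchy--Schwarz inequality and Fubini's theorem, the left side of \eqref{six} is at most
\[
C\int e^{-\tau r^2/2}\,\E_\theta\big[(1+t\|Y\|^2)^3e^{-(t-\tau)\|Y\|^2/4+\|Z\|^2/16}\big]\pi(\dd\theta).
\]
Using $\|Y\|^2\ge r^2/2-\|Z\|^2$, we bound this by $C\int(1+tr^2)^3e^{-tr^2/8}\pi(\dd\theta)=Ct^{-D/2}$.
\end{proof}

\section{The key estimate under the Kullback--Leibler loss}
Here, we work in the setting of Section~\ref{sec_pred} and define $T_\alpha$ by \eqref{T} with the shift $\xi=k\theta/((N+1)r^2)$.

\begin{lemma}\label{lem_keypred}
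If $q$ has polynomial risk, then Lemma~\ref{lem_key} holds for $G=R_{\rm KL}(\cdot,q)-R_{\rm KL}(\cdot,q_\mu)$, with $\omega k^2$ in place of $k^2$.
\end{lemma}
\begin{proof}
Let $W=(NY+\widetilde Y)/(N+1)$, and in this proof put $Z=W-\theta$.
The likelihood ratio of $\theta+\zeta$ to $\theta$ is $e_\zeta(Z)=\exp\{(N+1)(\zeta^\top Z-\|\zeta\|^2/2)\}$.
With this $e_\zeta$, define $K$, $\Psi=1+\|Y\|^k$ and the event $A$ as in the proof of Lemma~\ref{lem_key}.
Let $l=\log\{q_\mu(\widetilde Y\mid Y)/q(\widetilde Y\mid Y)\}$.
Under $\theta\sim\mu$ we have $\E[e^{-l}\mid Y]=1$.
Thus, the left side of \eqref{key} equals $\E[I]$, where $I=Kl+\Psi(e^{-l}-1)$.

First, consider the event $A$, on which $K>0$.
Minimization over $l$ gives $I\ge-\Psi H(K/\Psi)$, where $H(x)=x\log x-x+1$.
If also $\|Y-\theta\|\le r^{1/8}$, then $K/\Psi=1+k\theta^\top(W-Y)/r^2+O(r^{-7/4})$, and so
\[
\Psi H(K/\Psi)=\tfrac12k^2r^{k-4}\{\theta^\top(W-Y)\}^2+O(r^{k-21/8}).
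\]
Since $W-Y\sim{\rm N}_d(0,2\omega I_d)$, the first term has expectation $\omega k^2r^{k-2}$ given $\theta$.
If $\|Y-\theta\|>r^{1/8}$, we use $\Psi H(K/\Psi)\le K^2+\Psi$, whose expectation on this event is bounded in $\theta$ by the Gaussian tail bound.
Therefore, $\E[I1_A]\ge-(\omega k^2+\eta)\E[r^{k-2}]-C$.

Next, on the complement of $A$ we have $I\ge-|K||l|-\Psi$ and $|K|\le C\exp(3\|Z\|-r^{1/8})$.
The term $\Psi$ again contributes a bounded amount.
Also, $|l|\le|\log(p_\theta/q)|+|\log(p_\theta/q_\mu)|$.
For a fixed vector $a$, a change of measure and $\E_\theta|\log(p_\theta/q)|\le R_{\rm KL}(\theta,q)+2$ give
\[
\E_\theta\big[e^{a^\top Z}|\log(p_\theta/q)|\big]\le C\{1+R_{\rm KL}(\theta+a/(N+1),q)\}\le C(1+r)^C .
\]
So this term is handled as in Lemma~\ref{lem_key}.
Finally, $q_\mu\le1$, and Jensen's inequality gives
\[
|\log q_\mu(\widetilde Y\mid Y)|\le C+\|\widetilde Y-Y\|^2+\E[\|Y-\theta\|^2\mid Y].
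\]
Hence, the second moment of $\log(p_\theta/q_\mu)$ is bounded uniformly in $\mu$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\end{document}
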